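\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{quotedtheorem}{Theorem}
\renewcommand{\thequotedtheorem}{\Alph{quotedtheorem}}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{numericallemma}[theorem]{Numerical lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\VF}{V_{\mathrm F}}
\newcommand{\VH}{V_{\mathrm H}}
\title[3D Lennard--Jones lattice energies for all exponents]{On Minima of 3D
Lennard-Jones Lattice Energies for All Exponents: the FCC and Simple-Hexagonal Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

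\begin{abstract}
Let $E(L,s)$ be the Epstein zeta function of a lattice $L\subset\R^3$.
For arbitrary real $p>q>3$ we study
\[
 \E(L)=\frac{qE(L,p/2)-pE(L,q/2)}{2(p-q)}.
\]
We prove that the unique minimizer among all Bravais lattices is FCC, as
conjectured by B\'etermin--\v Samaj--Trav\v enec. At fixed covolume, the
minimizer is FCC up to a threshold lying strictly beyond the equilibrium
covolume, and it is simple hexagonal at all large covolumes. Luo and Wei
obtained these conclusions for $(p,q)=(12,6)$. For every $q$ and all large $p$,
the two phases are separated by an interval containing neither.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

For a Bravais lattice $L$, write $|L|$ for its covolume, $L^*$ for its dual, and
\[
 E(L,s)=\sum_{v\in L\setminus\{0\}}|v|^{-2s},\qquad
 \Theta(\alpha,L)=\sum_{v\in L}e^{-\pi\alpha|v|^2}.
\]
The symbol $\cong$ means isometry, and uniqueness is always understood modulo
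isometries. Given $p>q>3$, the Lennard--Jones lattice problem concerns
\begin{equation}\label{eq:energy}
 \E(L)=\frac{qE(L,p/2)-pE(L,q/2)}{2(p-q)},\qquad
 m(V)=\inf_{L\subset\R^3,\ |L|=V}\E(L);
\end{equation}
see Blanc--Lewin \cite{BL} for its role in crystallization. Let $D_3$ be the set
of integer vectors in $\R^3$ with even coordinate sum. Then $F=2^{-1/3}D_3$ and
$B=F^*$ are the FCC and BCC lattices of covolume one. Let $T_A$ be the triangular
lattice of area $A$. The simple-hexagonal (SH) lattices are the orthogonal sums
$T_A\oplus\ell\Z$.

We shall use the following part of the solution of the Sarnak--Str\"ombergsson
conjecture \cite{SS}.

\begin{quotedtheorem}[Luo--Wei {\cite[Theorems 1.1 and 1.2]{LWSS}}]\label{thm:SS}
Let $L\subset\R^3$ have covolume one. Then $\Theta(\alpha,L)\ge\Theta(\alpha,F)$
for $\alpha\ge1$. If $L\not\cong F$, then $E(L,s)>E(F,s)$ for $s>3/2$.
\end{quotedtheorem}

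Numerical work on \eqref{eq:energy} led to two predictions.

\begin{conjecture}[B\'etermin--\v Samaj--Trav\v enec {\cite[Section 3]{BST}}]\label{conj}
Let $p>q>3$.
\begin{enumerate}
\item[(a)] The unique minimizer of $\E$ among all lattices in $\R^3$ is a dilate of $F$.
\item[(b)] At covolume $V$, the minimizer is FCC below one threshold and SH above it.
\end{enumerate}
\end{conjecture}

B\'etermin \cite{B19} determined when FCC is locally optimal, and
B\'etermin--Petrache \cite{BP} supported (a) by an asymptotic result for large
exponents. The closest work is that of Luo--Wei \cite{LW}. For the pair $(12,6)$
they found the minimizers at every covolume, by interval subdivision of the
five-dimensional space of shapes. For that pair (a) holds, while a tetragonal
phase separates FCC from SH. Our main result covers every pair of exponents. Put
\[
 V_0=\Big(\frac{E(F,p/2)}{E(F,q/2)}\Big)^{\frac3{p-q}},\qquad
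 A_*=\Big(\frac{E(T_1,p/2)}{E(T_1,q/2)}\Big)^{\frac2{p-q}}.
\]

\begin{theorem}[Minima for all Lennard--Jones exponents]\label{thm:main}
For every $p>q>3$ there are thresholds $V_0<\VF\le\VH<\infty$ such that
\[
 \operatorname*{argmin}_{|L|=V}\E(L)=
 \begin{cases}
 \{V^{1/3}F\},&0<V<\VF,\\
 \{T_{A(V)}\oplus(V/A(V))\Z\},&V>\VH.
 \end{cases}
\]
Moreover:
\begin{enumerate}
\item[\textup{(i)}] $V_0^{1/3}F$ is the unique minimizer of $\E$ among all
lattices in $\R^3$.
\item[\textup{(ii)}] FCC is not a minimizer for $V>\VF$, and
$\VF\le V_0\big(\frac{p-3}{q-3}\big)^{3/(p-q)}$.
\item[\textup{(iii)}] As $V\to\infty$, one has $A(V)=A_*+O(V^{2-q})$ and
\[
 m(V)=\E(T_{A_*})-\frac{2\pi p\,\zeta(q-2)}{(p-q)(q-2)}A_*^{q-3}V^{2-q}
 +O(V^{2-p}+V^{4-2q}).
\]
\item[\textup{(iv)}] Fix $q>3$ and a compact interval $I\subset(1/\sqrt2,\sqrt3/2)$.
If $p$ is large, no minimizer with $V\in I$ is FCC or SH.
\end{enumerate}
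\end{theorem}

Thus Conjecture~\ref{conj}(a) is true. Both phases in Conjecture~\ref{conj}(b)
occur for all exponents, but for every $q$ the direct transition fails when $p$
is large. We do not classify the minimizers in $[\VF,\VH]$, as \cite{LW} does for
$(12,6)$.

The FCC assertions come from a sharp comparison of Epstein zeta functions.

\begin{theorem}\label{thm:mono}
If $L\subset\R^3$ is not similar to $F$, then
$s\mapsto\big(E(L,s)/E(F,s)\big)^{1/s}$ is strictly increasing on $(3/2,\infty)$.
\end{theorem}

Here is the plan of the proof. For $L$ of any covolume, set
\begin{equation}\label{eq:gamma}
 \gamma(\alpha)=\frac{\Theta(\alpha,L)-\Theta(\alpha,F)}{\alpha|\Theta'(\alpha,F)|}.
\end{equation}
If $\gamma$ were increasing on $(0,\infty)$, a Mellin transform would give
Theorem~\ref{thm:mono}. We show that it increases on $[1,\infty)$, at an explicit
rate. For $\alpha<1$ we pass to $L^*$ and majorize the kernel by functions whose
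lattice sums are determined by $\gamma$ on $[1,5/4]$. The resulting error is
smaller than the gain from $\alpha\ge5/4$.

Several tools are borrowed. Selling reduction \cite{CS} and Voronoi's perfection
argument are combined in \cite[Section 2]{LW} for convex potentials.
Interpolating bounds for potentials are familiar from Cohn--Kumar \cite{CK}.
The layer argument for SH follows \cite[Section 3]{LW}. Theorem~\ref{thm:SS} is
computer assisted. Beyond it, our numerical input consists of inequalities for
explicit functions of one or two variables and a few one-dimensional integrals.

Section~\ref{sec:gauss} treats $\alpha\ge1$, and Section~\ref{sec:SH} the SH
phase. Section~\ref{sec:dual} treats $\alpha<1$. The theorems are proved in
Section~\ref{sec:FCC}, and the Appendix contains the numerical lemmas.

\section{Preliminaries and the Gaussian comparison}\label{sec:gauss}

Fix $\alpha$ and put $x(v)=\pi\alpha|v|^2$. For a unit vector $e$, put
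$x_e(v)=\pi\alpha(v\cdot e)^2$. In rank $d$, Poisson summation gives
Banaszczyk's inequality \cite{Ban}
\begin{equation}\label{eq:ban}
 \sum_{v\in L}x_e(v)e^{-\kappa x(v)}\le\frac{\Theta(\kappa\alpha,L)}{2\kappa}
 \le\frac{\Theta(\alpha,L)}{2\kappa^{1+d/2}}\qquad(0<\kappa\le1).
\end{equation}

We also use a standard compactness argument. A sequence of lattices whose
nonzero vectors stay away from $0$ has a subsequence converging to a discrete
subgroup, and all the sums we optimize converge along it. Their summands are
favourable at large distance, so a subgroup of deficient rank is strictly
improved by adjoining a long orthogonal period.

Let $\alpha\ge1$ in this section, and let $b=b_0\alpha$, $b_0=2^{1/3}\pi$.
The $k$th shell of $D_3$ is $\{|n|^2=2k\}$, and its cardinalities are
\[
 N_k=12,6,24,12,24,8,48,6,36,24,24,24,72,0,48,\dots.
\]
The six pairs $\pm n$ in the first shell are the \emph{roots}. Define
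\[
 \lambda=b+\eta=\frac{\sum_{F}x^2e^{-x}}{\sum_{F}xe^{-x}},\qquad
 \varpi=e^{-3(b-b_0)/2}.
\]
The series give $\lambda>4.049$ and $be^{-b}(1+10e^{-b})\le\eta<0.092$. Hence
\begin{equation}\label{eq:eta}
 \eta\ge0.09\varpi\quad(\alpha\ge1),\qquad \eta\ge0.16\varpi\quad(\alpha\ge5/4).
\end{equation}
Put
\[
 h(z)=(1+z)e^{-z},\quad f(z)=ze^{-z},\quad \bar f(z)=f(\max\{z,1\}),
\]
\[
 g=1-h,\qquad\beta(z)=e^{-z}-1+z,
\]
\[
 \N(L)=\frac12\sum_{v\in L\setminus\{0\}}h(x(v)-\lambda),\qquad
 \D=e^{-\eta}\big(\N(F)-\N(L)\big).
\]
Differentiating \eqref{eq:gamma}, we find
\begin{equation}\label{eq:gammaprime}
 \gamma'(\alpha)=\frac{2\D}{\alpha b\sum_{k\ge1}kN_ke^{-(k-1)b}}.
\end{equation}

A \emph{marking} is a group isomorphism $D_3\to L$. It lets us write
\[
 x(n)=\tfrac12n^{\mathsf T}(bI+X)n=kb+\delta_n\qquad(|n|^2=2k).
\]
The six root deviations $\delta_a$ have the form $d_i\pm t_i$, $i=1,2,3$. They
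are linear coordinates on the symmetric matrices $X$:
\begin{equation}\label{eq:coordinates}
 X_{ii}=d_j+d_l-d_i,\qquad X_{jl}=t_i\qquad(\{i,j,l\}=\{1,2,3\}).
\end{equation}
Let $\tilde g(z)=g(z)$ for $z\ge0$ and $\tilde g(z)=z^2/2$ for $z\le0$. We
measure the distance to $F$ by
\[
 G(\alpha)=\inf_{\text{markings}}\sum_a\tilde g(\delta_a),\qquad
 \varrho=\min\{1,2G(3/2)\}.
\]
The function $\min\{G,3/4\}$ is continuous in $L$, and $\varrho=0$ only if
$L\cong F$. If a marking has $S=\sum_a\tilde g(\delta_a)\le1/2$, then
Numerical lemma~\ref{num:scalar}(a) gives
\begin{equation}\label{eq:ball}
 -1\le\delta_a\le1.68,\qquad
 \tr X^2+(\tr X)^2=\sum_i(4d_i^2+2t_i^2)\le9S.
\end{equation}

\begin{proposition}[Gaussian comparison]\label{prop:gauss}
Every lattice $L\subset\R^3$ satisfies $\gamma'(\alpha)\ge0$ for $\alpha\ge1$.
For $\alpha\ge5/4$,
\[
 \gamma'(\alpha)\ge\varrho P(\alpha),\qquad
 P(\alpha)=\frac{1-\chi}{48\max\{\alpha,3/2\}^2},\qquad
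 \chi=(46.1b-127)e^{-b}<1.
\]
\end{proposition}

To prove it, we first locate the local maxima of $\N$. By Selling reduction,
$L$ is generated by $v_1,\dots,v_4$ with sum zero and $v_i\cdot v_j\le0$ for
$i\ne j$. Put $w_i=v_1+v_{i+1}$, and number the vectors so that $w_1$ is the
longest $w_i$. The seven pairs $\pm v_i,\pm w_j$ are the \emph{Voronoi vectors},
and
\begin{equation}\label{eq:selling}
 \sum_{i=1}^4x(v_i)=\sum_{j=1}^3x(w_j).
\end{equation}
The \emph{Selling marking} identifies $v_1,v_2,v_3,v_4$ with
$(1,0,1)$, $(-1,0,1)$, $(0,1,-1)$, $(0,-1,-1)$. Its roots are the Voronoi
vectors other than $w_1$.

Every $v\in L$ can be written as
\begin{equation}\label{eq:chain}
 v=m_1v_i+m_2(v_i+v_j)+m_3(v_i+v_j+v_l),\qquad m_1,m_2,m_3\in\Z_{\ge0},
\end{equation}
with $i,j,l$ distinct. The three vectors on the right have nonnegative inner
products. So with $\mu=\min_{v\ne0}x(v)$ we have $x(v)\ge\mu\sum m_i^2$. In
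particular, $x\ge2\mu$ on nonzero vectors that are not Voronoi vectors.

\begin{lemma}[Location of local maxima]\label{lem:max}
Suppose that $L$ is a local maximum of $\N$ and $\N(L)>0$. In the Selling
marking, each root satisfies $\lambda-\frac12\le x\le\lambda+1$, and
$\mu\ge\lambda-\frac12$. If $\alpha\ge5/4$, then $\mu\ge\lambda-0.32$. On the
$k$th shell,
\begin{equation}\label{eq:shells}
 x\ge\begin{cases}4\mu,&k=4,\\ \max\{3\mu,5\mu-\lambda-1\},&k=5,\\
 3\mu,&k=6,\\ \max\{5,k/3\}\mu,&k\ge7.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: at most one Voronoi pair has $x>\lambda+1$.}
By \eqref{eq:chain}, a nonzero non-Voronoi vector is a sum $v=u+u'$ of nonzero
vectors from the same chain. Then
\[
 vv^{\mathsf T}=2uu^{\mathsf T}+2u'u'^{\mathsf T}-(u-u')(u-u')^{\mathsf T}.
\]
The vectors $u,u',u-u'$ are no longer than $v$. They are strictly shorter for
the auxiliary form with all $v_i\cdot v_j=-1$, $i\neq j$. By induction,
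$vv^{\mathsf T}$ is a linear combination of the squares of Voronoi vectors no
longer than $v$.

If two Voronoi pairs had $x>\lambda+1$, some nonzero quadratic form would
therefore vanish on all vectors with $x\le\lambda+1$. Since $h''>0$ on
$(1,\infty)$, the second derivative of $\N$ in that direction would be positive.
This is impossible at a maximum. In particular, $x(w_2),x(w_3)\le\lambda+1$.

\emph{Step 2: proof of \eqref{eq:shells}.}
The cases $k=4,6$ follow from \eqref{eq:chain}. The fifth shell has three types,
represented by $2v_1-v_2$, $2w_2\pm w_3$ and $2v_1+v_2$. The first has
$x\ge5\mu$. The second has $x\ge3\mu$, and
\[
 x(2w_2\pm w_3)=2x(w_2)+2x(w_2\pm w_3)-x(w_3)\ge6\mu-\lambda-1.
\]
The third has $x\ge\mu+x(w_1)$. By \eqref{eq:selling} it also satisfies
\[
 x=3x(v_1)+x(v_3)+x(v_4)+x(w_1)-x(w_2)-x(w_3)\ge5\mu-x(w_2).
\]
Averaging these two bounds gives $x\ge3\mu$.

For $k\ge7$ we have $\sum m_i^2\ge5$, except for $2w_1$ and $2w_1\pm w_j$,
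$j=2,3$. These also have $x\ge5\mu$, because $x(w_1)\ge4\mu/3$ and
$x(2w_1\pm w_j)\ge x(w_1)+4\mu$. Finally, $k\le(\sum m_i)^2\le3x/\mu$ if the
chain avoids $\pm w_1$. Otherwise
\[
 k=m_1^2+2m_2^2+m_3^2+2m_1m_2+2m_2m_3+m_1m_3\le3m_1^2+4m_2^2+3m_3^2\le3x/\mu.
\]

\emph{Step 3: a first bound on $\mu$.}
Put $a=\lambda-\mu$; we may assume $a>0$. By \eqref{eq:ban},
\[
 0<2e^{-\lambda}\N\le\tfrac32\Theta-(\lambda-1)(\Theta-1).
\]
So $\Theta<1.969$ and $\mu>0.72$. Let $e$ point along a shortest vector.
Stationarity gives $\sum x_ef(x-\lambda)=0$. Isolate the shortest pair, and
estimate the other terms by $f(z)\le2e^{-1-z/2}$ and \eqref{eq:ban} with
$\kappa=1/2$. This yields
\[
 \mu ae^{(a-\mu)/2}\le2^{3/2}\Theta/e<2.05.
\]
If $\mu\le a$, the left side exceeds $0.72\cdot3.32$. If $a<\mu\le2.6$, then
$\mu>2$ and $a>1.449$, and the left side exceeds $2.11$. Hence
$\mu>\max\{a,2.6\}$. Writing $\sigma=\mu-a>0$, we see that $x-\lambda\ge\sigma$
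on all nonzero non-Voronoi vectors.

\emph{Step 4: varying one root.}
The minimum $\mu$ is attained at a root $r$. Vary $x(r)$, keeping the other five
roots fixed. After a cubic symmetry, $r=(1,1,0)$, and by \eqref{eq:coordinates}
the derivative of $x(n)$ is $c(n)=((n_1+n_2)^2-n_3^2)/4$. Stationarity reads
\[
 ae^a=\sum_{\pm n,\ k\ge2}c(n)f(x(n)-\lambda).
\]

On the second shell, two pairs have $c=1$. By the parallelogram law their values
of $x$ sum to at least $4\mu$. They contribute at most $1/e+\bar f(2\sigma-2)$,
as one sees by distinguishing whether the smaller value of $x-\lambda$ is below
$2$. The third pair has $c=-1$, and contributes positively only if it is $w_1$.
In that case $r$ is $w_2$ or $w_3$, and \eqref{eq:selling} gives
$x(w_1)\ge3\mu/2$. Its contribution is at most $(a-\mu/2)_+e^{a-\mu/2}$.

On the third shell, four pairs have $c=2$ and the others have $c\le0$. The four
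come from the two triangles of roots $(r,r',r'')$, which give
\[
 x=2\mu+2x(r')-x(r'')\quad\text{and}\quad x=2\mu+2x(r'')-x(r').
\]
One of these two numbers is at least $3\mu$. If $x(r'')\le\lambda+1$, the first
satisfies $x-\lambda\ge2\sigma-1$. If $x(r'')>\lambda+1$, then $r''$ is some
$v_i$. By Step~1 and \eqref{eq:selling}, the root $w_j$ in the triangle then has
$x(w_j)\ge x(r'')+3\mu-2(\lambda+1)$, whence $x-\lambda\ge4\sigma-3$. Since
$\bar f(4\sigma-3)\le\bar f(2\sigma-1)$, the shell contributes at most
$4\bar f(2\sigma-1)+4\bar f(\sigma+\mu)$.

The sums of the positive parts of $c$ over shells $4,5,6$ are $4,18,6$. In
general they are at most $kN_k/6$, and $\sum_{k=7}^{15}kN_k/6=526$. By
\eqref{eq:shells} and $\mu>2.6$, all shells $k\ge7$ together contribute at most
$600\bar f(\sigma+3\mu)$. Therefore $ae^a\le\mathcal R(a,\mu)$, where
\begin{equation}\label{eq:R}
\begin{aligned}
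 \mathcal R(a,\mu)={}&e^{-1}+\bar f(2\sigma-2)+(a-\tfrac\mu2)_+e^{a-\mu/2}
 +4\bar f(2\sigma-1)+10\bar f(\sigma+\mu)\\
 &+18\bar f(\max\{\sigma,2\sigma-1\}+\mu)+4\bar f(\sigma+2\mu)+600\bar f(\sigma+3\mu).
\end{aligned}
\end{equation}
Numerical lemma~\ref{num:stress} gives $a<1/2$, and then $a<0.32$ if
$\alpha\ge5/4$.

It remains to exclude $x(v_i)>\lambda+1$. In that case Step~1 and
\eqref{eq:selling} would give $x(v_i)\le3(\lambda+1)-3\mu<4.5$, a contradiction.
\end{proof}

The next lemma compares the second shell with the first. Put
\[
 \varphi(z)=\frac{z^2}{2(1+z_+)},\qquad
 \psi(z)=\begin{cases}0.18z^2,&z\le0,\\ 0.112z^2/(1+z/2),&z\ge0.\end{cases}
\]

\begin{lemma}\label{lem:three}
If $d_1,d_2,d_3\le1.1$, then
$\sum_i\psi(X_{ii})\le2\sum_i\varphi(d_i)\le\sum_a\varphi(\delta_a)$.
\end{lemma}

\begin{proof}
The second inequality is the convexity of $\varphi$. For the first, assume
$d_1\le d_2\le d_3=d$. Note that $2\varphi(z)\ge0.476z^2$ for $z\le1.1$.

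Suppose $d_2\le0$, and write $d_1=m-w$, $d_2=m+w$. The $X_{ii}$ are $d\pm2w$ and
$2m-d$. Since $\psi''\le0.36$,
\[
 \sum_i\psi(X_{ii})\le2\psi(d)+1.44w^2+2m^2+0.282d^2.
\]
This suffices, because $2\psi(d)+0.282d^2\le2\varphi(d)$ for $d\le1.1$.

Suppose $d_1=-a<0<d_2$, and put $y=d+d_2$, $z=d-d_2$. The $X_{ii}$ are $y+a$,
$z-a$ and $-z-a$, while $2\sum\varphi(d_i)\ge0.238(y^2+z^2)+a^2$. If $z\le a$,
\[
 \sum_i\psi(X_{ii})\le0.112(y+a)^2+0.36(a^2+z^2)\le0.238(y^2+z^2)+0.7a^2.
\]
If $z\ge a$, the expression
\[
 0.238(y^2+z^2)+a^2-0.112\big((y+a)^2+(z-a)^2\big)-0.18(z+a)^2
\]
increases with $y\ge z$. At $y=z$ it equals $0.072z^2-0.36az+0.596a^2\ge0$.

Suppose finally $d_1\ge0$. Then $\sum X_{ii}^2\le3\sum d_i^2$, only $X_{33}$ can
be negative, and $X_{33}\ge-d$. Thus $\sum\psi(X_{ii})\le0.404\sum d_i^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Expand every term of $\N(L)$ about its value at $F$. The linear terms cancel, by
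cubic symmetry and the definition of $\lambda$. What remains is
\begin{equation}\label{eq:D}
\begin{gathered}
 \D=\sum_a(g+\eta\beta)(\delta_a)-\sum_{\pm n,\ k\ge2}B_k(\delta_n),\\
 B_k=e^{-(k-1)b}\big[((k-1)b-\eta)\beta-g\big].
\end{gathered}
\end{equation}
We estimate this in two situations:
\begin{enumerate}
\item[(M)] $L$ is as in Lemma~\ref{lem:max}, with its Selling marking;
\item[(N)] $\alpha\ge5/4$, and the marking has $S=\sum_a\tilde g(\delta_a)\le1/2$.
\end{enumerate}

\emph{Shells $k\ge4$.}
By \eqref{eq:coordinates}, the sum of $\delta_n^2$ over the pairs of shell $k$ is
at most $C_k\sum_a\delta_a^2$, where $C_3=18$, $C_4=16$, $C_5=146$ and
$C_k=k^2N_k$ for $k\ge6$. We have $\delta_n\ge-\xi_k$. In case (M) we may take
\[
 \xi_4=2,\quad\xi_5=b+3.5-4\eta,\quad\xi_6=7.5,\quad
 \xi_k=kb-\max\{5,\tfrac k3\}(\lambda-\tfrac12)\ \ (k\ge7).
\]
For $k=6$ this uses that $\delta_n$ has coefficients $3,3,3,-1,-1,-1$ in the
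$\delta_a$. In case (N), \eqref{eq:ball} allows $\xi_4=4$ and $\xi_k=2.13k$ for
$k\ge5$. As $h''$ decreases on $[2,\infty)$,
\[
 B_k(\delta)\le h\big((k-1)b-\xi_k\big)\,\delta^2/\xi_k^2\qquad(\delta\ge-\xi_k).
\]
The series $\sum_{k\ge4}C_kh((k-1)b-\xi_k)/\xi_k^2$ is below $0.009$ in case (M)
at $\alpha=1$, and below $0.002$ in case (N) at $\alpha=5/4$. Each term decays
faster than $\varpi$. So the series is at most $0.01\varpi$ in both cases.

\emph{The third shell.}
Here $\delta_n=2\delta_a+2\delta_{a'}-\delta_{a''}$. Each root occurs four times
with coefficient $2$ and twice with coefficient $-1$. In both cases
$\delta_n\ge-3.3$; in case (N) use $\tilde g(\delta_a)\ge0.177\delta_a^2$ for
positive deviations and Cauchy--Schwarz. By Numerical lemma~\ref{num:scalar}(b),
\[
 B_3(\delta_n)\le\varpi\big(0.00127\delta_n^2+0.00081(\delta_n)_-^3\big).
\]
Convexity of the cube gives
\[
 (\delta_n)_-^3\le\frac{(\delta_{a''})_+^3}{0.44^2}
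 +\frac{32\big((\delta_a)_-^3+(\delta_{a'})_-^3\big)}{0.56^2}.
\]
Adding the higher shells, we obtain
\begin{equation}\label{eq:tail}
 \sum_{\pm n,\ k\ge3}B_k(\delta_n)\le\varpi\sum_a
 \big(0.033\delta_a^2+0.0084(\delta_a)_+^3+\tfrac13(\delta_a)_-^3\big).
\end{equation}
For $z\le0$ we have $g(z)\ge z^2/2+|z|^3/3$ and $\beta(z)\ge z^2/2$. We combine
these with \eqref{eq:eta}, \eqref{eq:D}, \eqref{eq:tail} and Numerical
lemma~\ref{num:scalar}(c). The result is
\begin{equation}\label{eq:reduced}
 \D+\sum_iB_2(2X_{ii})\ge
 \begin{cases}\sum_a\varphi(\delta_a)&\text{in case (M)},\\
 S&\text{in either case, if }\alpha\ge5/4.\end{cases}
\end{equation}

\emph{The second shell.}
We use Lemma~\ref{lem:three} and Numerical lemma~\ref{num:scalar}(d).
In case (M) with $\alpha\le5/4$, they give $\D\ge0$ at once.

In case (M) with $\alpha\ge5/4$, we have $2X_{ii}\ge-3.28$ and
$\sum\varphi(\delta_a)\le S$. In case (N), we have
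$\sum\varphi(\delta_a)\le1.06S\le0.53$. This gives $d_i\le1.04$, and then
$2X_{ii}\ge-2\sqrt{4.04\cdot0.53}>-2.93$ by Cauchy--Schwarz. In both cases
$\sum_iB_2(2X_{ii})\le\chi S$. Hence
\begin{equation}\label{eq:gain}
 \D\ge(1-\chi)S\qquad(\alpha\ge5/4).
\end{equation}

\emph{Conclusion.}
Lattices with $\N>0$ have $\mu>0.72$, by the first part of Step~3 above. So
$\N$ attains its maximum, and case (M) applies there. Thus $\D\ge0$ for every
lattice.

Let $\alpha\ge5/4$. The maximum of $\N$ on $\{G\ge1/2\}$ is attained either where
$G=1/2$ or at a local maximum of $\N$. So \eqref{eq:gain} yields
$\D\ge(1-\chi)\min\{G(\alpha),1/2\}$ for every lattice. The deviations are
proportional to $\alpha$, and $\tilde g(\kappa z)\ge\min\{1,\kappa^2\}\tilde g(z)$
for $\kappa>0$. Therefore $G(\alpha)\ge\min\{1,4\alpha^2/9\}G(3/2)$. Now use
\eqref{eq:gammaprime}, whose denominator is below $48\alpha^2$.
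\end{proof}

\section{The simple-hexagonal phase}\label{sec:SH}

We need the planar minimizer as an auxiliary fact. For various exponents it was
identified by B\'etermin \cite{B16,B21}. The argument of
Section~\ref{sec:gauss} supplies it in the range required here.

\begin{lemma}\label{lem:planar}
For $p>q>3$, $T_{A_*}$ is the unique minimizer of $\E$ among planar lattices.
\end{lemma}

\begin{proof}
Let $\Gamma\not\cong T_1$ have area one, let $A>0$, and put
$\Delta(\alpha)=\Theta(A\alpha,\Gamma)-\Theta(\alpha,T_1)$. We claim that
$\Delta'>0$ at every zero of $\Delta$. Granting this, choose $A$ so that
$\int_0^\infty\Delta\,\alpha^{q/2-1}\dd\alpha=0$. The single sign change gives
$\int_0^\infty\Delta\,\alpha^{p/2-1}\dd\alpha>0$. Thus every non-triangular
lattice has more repulsion than the triangular lattice with the same attraction,
and the lemma follows.

\emph{Zeros with $\alpha\ge1$.}
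Define $\lambda$ and $\N$ with $T_1$ in place of $F$. Now $b=2\pi\alpha/\sqrt3$,
$\eta<0.02$, and the shells are $k=1,3,4,7,\dots$. By \eqref{eq:gammaprime}, it
suffices to show that $T_1$ is the only maximizer of $\N$.

At a maximizer, Step~1 of Lemma~\ref{lem:max} shows that all three Voronoi pairs
have $x\le\lambda+1$. Step~3 gives $\Theta<1.615$ and $\mu ae^{(a-\mu)/2}<1.19$,
hence again $\mu>\max\{a,2.6\}$. The planar form of \eqref{eq:chain} gives
$x\ge2k\mu/3$ on shell $k$. Step~4 becomes
\[
 ae^a\le\frac4e+4f(2\mu)+\sum_{k\ge7}\frac{kN_k}4f\big((\tfrac{2k}3-1)\mu\big)<1.75,
\]
so $a<0.8$. Thus $-0.8\le\delta_a\le1.02$ and $g(\delta_a)\ge\delta_a^2/4$.

Bound the other shells as before, with $C_k=k^2N_k/6$, $\xi_3=4.2$, $\xi_4=3.2$
and $\xi_k=k(b+1.6)/3$ for $k\ge7$. They contribute less than
$0.12\sum\delta_a^2$ to \eqref{eq:D}. Hence all $\delta_a$ vanish.

\emph{Zeros with $\alpha<1$.}
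Montgomery's theorem \cite{Mont} states that
$\Theta(\cdot,\Gamma)>\Theta(\cdot,T_1)$, so $A>1$. Put
$M_\Gamma(u)=-u\Theta'(u,\Gamma)/\Theta(u,\Gamma)$. Poisson summation gives
$M_\Gamma(u)+M_\Gamma(1/u)=1$. We must show $M_\Gamma(A\alpha)<M_{T_1}(\alpha)$.

If $A\alpha\ge1$, it is enough to prove $M(u)<1/2$ for $u=e^\tau>1$ and every
lattice of area one. Let $x+iy$, $y\ge\sqrt3/2$, be its modular parameter, and
put $Y=\pi y$. Poisson summation along rows gives
\[
 \sqrt{u/y}\,\Theta=1+2\sum_{m\ge1}Q_{m0}+2\sum_{m,k\ge1}Q_{mk}\cos(2\pi mkx),
\]
\[
 Q_{mk}=2e^{-Y(m^2+k^2)\cosh\tau}\cosh\big(Y(m^2-k^2)\sinh\tau\big).
\]
Differentiating in $\tau$, we get $Q_{m0}'>0$ and
$Q_{10}'\ge2Y(Y-1)\sinh\tau\,e^{-Y\cosh\tau}$. On the other hand,
\[
 \sum_{m,k\ge1}|Q_{mk}'|\le Y\sinh\tau\sum_{m,k\ge1}
 \big(m^2+k^2+Y(m^2-k^2)^2\cosh\tau\big)Q_{mk}.
\]
Since $Q_{mk}\le2e^{-2Y\cosh\tau-Y(m^2+k^2-2)/u}$ and $Y>2.7$, the last sum is
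below $e^{-Y\cosh\tau}$. So $\sqrt u\,\Theta$ has positive derivative, which is
the required bound.

If $A\alpha<1$, put $u=1/\alpha$ and $u'=u/A>1$, so that
$\Theta(u',\Gamma)=A\Theta(u,T_1)$. Let
\[
 Z_\Gamma(u)=\Theta(u,\Gamma)\big(M_\Gamma(u)-\tfrac12\big)
 =\sum_{v\in\Gamma}\big(\pi u|v|^2-\tfrac12\big)e^{-\pi u|v|^2}.
\]
Luo and Wei \cite{LWplanar} proved that, for $u\ge1$, $T_1$ minimizes this sum
among lattices of area one. The function $Z_{T_1}$ vanishes at $1$ and decreases
termwise. Hence $Z_\Gamma(u')\ge Z_{T_1}(u')>AZ_{T_1}(u)$. This says
$M_\Gamma(u')>M_{T_1}(u)$, as required.
\end{proof}

\begin{proposition}[The dilute phase]\label{prop:SH}
For large $V$, the minimizer in \eqref{eq:energy} is unique and simple hexagonal,
and Theorem~\ref{thm:main}\textup{(iii)} holds.
\end{proposition}

\begin{proof}
Let $\lambda_1$ be the length of a shortest vector. Packing gives
$E(L,q/2)\le C_q\lambda_1^{-q}$, while $E(L,p/2)\ge2\lambda_1^{-p}$. So
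minimizers exist at each covolume, and
\begin{equation}\label{eq:sep}
 \E(L)\le0\quad\Longrightarrow\quad\lambda_1^{p-q}\ge2q/(pC_q).
\end{equation}
For $V>A_*$, stacking copies of $T_{A_*}$ shows $m(V)<\E(T_{A_*})<0$. As
$V\to\infty$, every limit of minimizers has rank at most two and energy at most
$\E(T_{A_*})$. By Lemma~\ref{lem:planar}, it is $T_{A_*}$. Thus a minimizer has
the form $L=\Gamma+\Z(z+\ell e_3)$, where $\Gamma\to T_{A_*}$, $A=|\Gamma|$ and
$\ell=V/A\to\infty$.

The planar Fourier transform of $(|x|^2+d^2)^{-s}$ equals $\pi d^{2-2s}/(s-1)$ at
$w=0$, and $2\pi^s\Gamma(s)^{-1}(|w|/d)^{s-1}K_{s-1}(2\pi d|w|)$ elsewhere.
Summing over the layers gives
\begin{equation}\label{eq:layers}
 \E(L)=\E(\Gamma)-cA^{q-3}V^{2-q}+c'A^{p-3}V^{2-p}
 +\sum_{m\ge1}\sum_{w\in\Gamma^*\setminus\{0\}}C_m(w)\cos(2\pi mw\cdot z).
\end{equation}
Here $c=2\pi p\zeta(q-2)/((p-q)(q-2))$ and $c'$ is a constant. The $C_m(w)$ and
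their derivatives in $\Gamma$ are bounded by $e^{-2\pi m\ell|w|}$ times powers of
$m\ell|w|$.

Let $\pm w_1,\pm w_2,\pm w_3$ be the six shortest vectors of $\Gamma^*$. The
attractive part of $C_1(w_j)$ exceeds the repulsive part by a factor of order
$\ell^{(p-q)/2}$. So $-C_1(w_j)\ge\ell^{-q}e^{-2\pi\ell|w_j|}$ for large $\ell$.
Every other term has $m|w|\ge\frac32\max_j|w_j|$, and
\[
 1-\cos(2\pi mw\cdot z)\le Cm^2|w|^2\sum_j\big(1-\cos(2\pi w_j\cdot z)\big).
\]
Hence minimality forces $z\in\Gamma$.

For $z=0$, \eqref{eq:layers} is a $C^2$-small perturbation of $\E(\Gamma)$. The
Hessian of $\E(\Gamma)$ at $T_{A_*}$ is positive definite. Indeed, by symmetry it
splits into a positive area part and a scalar shape part. The latter is positive
because the planar $E(\cdot,s)$ is a Laplace eigenfunction with eigenvalue
$s(s-1)$, and $E(T_{A_*},p/2)=E(T_{A_*},q/2)$.

So there is exactly one critical point near $T_{A_*}$. By hexagonal symmetry it
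is triangular. The implicit function theorem applied to \eqref{eq:layers} gives
the expansions.
\end{proof}

\section{The reciprocal comparison}\label{sec:dual}

Fix $s>3/2$. In this section $L$ is not similar to $F$, and it is scaled so that
\begin{equation}\label{eq:normal}
 E(L,s)=E(F,s).
\end{equation}
Theorem~\ref{thm:SS} gives $V=|L|>1$. Put $\omega=1-1/V$ and
$\dd\mathfrak m=\alpha^s|\Theta'(\alpha,F)|\dd\alpha$. By the Mellin formula,
$\int_0^\infty\gamma\dd\mathfrak m=0$. So for every $\alpha_1>0$,
\[
 J:=\pi^{-s}\Gamma(s)\,\partial_s\big(E(L,s)-E(F,s)\big)
 =\int_0^\infty\gamma(\alpha)\log(\alpha/\alpha_1)\dd\mathfrak m.
\]
Our aim is to prove $J>0$. Define
\[
 K(\alpha)=\int_\alpha^\infty\log(\alpha'/\alpha_1)\dd\mathfrak m(\alpha'),\qquad
 w(u)=u^{1/2-s}\log(\alpha_1u),
\]
\[
 W(u)=\tfrac32\Theta(u,B)+u\Theta'(u,B)=u^{-5/2}|\Theta'(1/u,F)|>0.
\]
Integrals against $w$ are over $u\ge1$, and $t=u-1$. Poisson summation gives
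\begin{equation}\label{eq:Ddual}
 D(u):=V^{-1}\Theta(u,L^*)-\Theta(u,B)+\tfrac23\omega W(u)
 =\big(\gamma(1/u)+\tfrac23\omega\big)W(u).
\end{equation}

Put $\Gamma_0=\gamma(1)+\frac23\omega$ and $\Gamma_1=\gamma(5/4)-\gamma(1)$. Both
are nonnegative. For $\Gamma_1$ this is Proposition~\ref{prop:gauss}. For
$\Gamma_0$, Theorem~\ref{thm:SS} gives $\Theta(1,L)\ge\Theta(V^{2/3},F)$. The
right side is termwise convex in $1/V\in(0,1]$, so it is at least
$\Theta(1,F)-\frac23\omega W(1)$.

Splitting the integral at $\alpha=1$ and integrating by parts, we obtain
\begin{equation}\label{eq:J}
 J=\tfrac23\omega\Big(\int Ww-K(1)\Big)+\Gamma_0K(1)+\int_1^\infty\gamma'K-\int Dw.
\end{equation}
We distinguish two cases according to $r_*=\pi\lambda_1(L^*)^2$.

\begin{lemma}[Two positive measures]\label{lem:measures}
Let
\[
 R_0=\Theta(u,B)-1,\qquad R_2=|\Theta'(u,B)|/u,\qquad R_*=1-\tfrac23W.
\]
\begin{enumerate}
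\item[(a)] If $r_*\ge2$, then $D+R_0+\omega R_*$ is the Laplace transform of a
positive measure on $[2,\infty)$.
\item[(b)] If $\varrho<1$, there is $\tau\in[0,0.03\varrho]$ such that
$u^{-2}D+\tau R_2$ is the Laplace transform of a positive measure on
$[11/4,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function in (a) is $V^{-1}(\Theta(u,L^*)-1)$.

For (b), take a marking attaining $G(3/2)=\varrho/2$. Let $y_1,y_2,y_3$ be the
eigenvalues of $X/b$. By \eqref{eq:ball},
\[
 \sum y_i^2+\Big(\sum y_i\Big)^2\le0.1277\varrho.
\]
Also $\sum y_i\ge\sum\log(1+y_i)=2\log V\ge0$. Hence $-0.292\le y_i\le0.358$, and
the negative $y_i$ carry at most two thirds of $\sum y_i^2$.

The dual marking matches each $n\in B$, with $r_n^0=\pi|n|^2$, to a vector of
$L^*$ whose corresponding value is $r_n\ge r_n^0/1.358$. For $n\ne0$ both values
exceed $11/4$. By Taylor's formula,
\[
 \frac1{Vu^2}\sum_{n\in B}\big(e^{-ur_n}-e^{-ur_n^0}+u(r_n-r_n^0)e^{-ur_n^0}\big)
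\]
is the Laplace transform of a positive measure on $[11/4,\infty)$. By cubic
symmetry, this function equals $u^{-2}D+\tau R_2$, with
\begin{align*}
 \tau&=\frac1V\Big(\frac13\sum\frac1{1+y_i}-1\Big)+\frac23\omega\\
 &=\frac1{3V}\sum\Big(\log(1+y_i)-\frac{y_i}{1+y_i}\Big)+\frac23g(\log V)\ge0.
\end{align*}
Each summand in the last line is at most $y_i^2/2$ if $y_i\ge0$, and at most
$0.79y_i^2$ otherwise. Thus
$\tau\le0.232\sum y_i^2+(\sum y_i)^2/12\le0.03\varrho$.
\end{proof}

We index the two measures by $j=0,2$, and put
\[
 (r_0,c_0)=(2,4),\qquad(r_2,c_2)=(11/4,5),\qquad\Psi(x)=50(e^{x/5}-1-x/5),
\]
\[
 a_j(t)=e^{-c_jt}\,\beta\big((r_j-c_j)t\big)/\Psi(r_j-c_j).
\]
Call $A_j\ge0$ \emph{admissible} if $A_j\ge\int u^ja_jw$. For a function $m(u)$,
define
\begin{align*}
 T_j[m](t)&=e^{-c_jt}\big(m(1)+t(m'(1)+c_jm(1))\big),\\
 \Psi_j[m]&=50\big(e^{-c_j/5}m(4/5)-m(1)\big)+10\big(m'(1)+c_jm(1)\big),\\
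 \mathcal L_j[m]&=\int u^jT_j[m]\,w+A_j\Psi_j[m].
\end{align*}

\begin{lemma}[An interpolating majorant]\label{lem:major}
Let $A_j$ be admissible, and let $m$ be the Laplace transform of a positive
measure on $[r_j,\infty)$, finite for $u>0$. Then $\int u^jmw\le\mathcal L_j[m]$.
\end{lemma}

\begin{proof}
By linearity, take $m=e^{-ur}$. Put $x=r-c_j$ and $x_0=r_j-c_j$, so that
$x\ge x_0$ and $x_0<0$. The claim is
\[
 \int e^{-c_jt}\beta(tx)u^jw\le A_j\Psi(x).
\]
Let $\Lambda(y)=\int_0^1(1-\theta)e^{\theta y}\dd\theta$, an increasing
log-convex function. Then $\beta(tx)=t^2x^2\Lambda(-tx)$ and
$\Psi(x)=2x^2\Lambda(x/5)$.

The quotient $\Lambda(-tx)/\Lambda(-tx_0)$ is nonincreasing in $t\ge0$, and it is
at most $1\le\Lambda(x/5)/\Lambda(x_0/5)$. The weight $w$ is negative before some
point $t_1\ge0$ and positive after it. Replacing the quotient by its value at
$t_1$ can therefore only increase the integral. This bounds the integral by
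$\Psi(x)\max\{0,\int u^ja_jw\}$.
\end{proof}

\begin{proposition}\label{prop:near}
If $r_*\ge2$, then $J\ge c_s\varrho$, where $c_s>0$ depends only on $s$.
\end{proposition}

\begin{proof}
Take $j=0$ if $\varrho=1$, and $j=2$ otherwise. Set
\[
 U=\mathcal L_j[u^{-j}W],\qquad C=50A_je^{-c_j/5}(5/4)^jW(4/5),\qquad
 I=10A_j+\int te^{-c_jt}u^jw.
\]
Define the errors by
\begin{align*}
 \varepsilon&=\mathcal L_0[R_0]-\int R_0w,&
 \varepsilon_*&=\mathcal L_0[R_*]-\int R_*w&&(j=0),\\
 \varepsilon&=0.03\Big(\mathcal L_2[R_2]-\int u^2R_2w\Big),&
 \varepsilon_*&=0&&(j=2).
\end{align*}
Lemma~\ref{lem:major} applies to $R_0$ and $R_2$, so $\varepsilon\ge0$. By
\eqref{eq:Ddual},
\[
 \mathcal L_j[u^{-j}D]=U\Gamma_0+C\Gamma_1-IW(1)\gamma'(1).
\]
Lemmas~\ref{lem:measures} and~\ref{lem:major} give
$\int Dw\le\mathcal L_j[u^{-j}D]+\varrho\varepsilon+\omega\varepsilon_*$. Insert
this in \eqref{eq:J} and apply Proposition~\ref{prop:gauss}. It then suffices to
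choose $\alpha_1$ and $A_j$, depending only on $s$ and $j$, such that
\begin{gather}
 K(1)+\tfrac32\varepsilon_*\le\int Ww,\label{eq:C1}\\
 U\le K(1),\qquad0<C\le\min_{[1,5/4]}K,\qquad I\ge0,\qquad
 \varepsilon<\int_{5/4}^\infty PK.\label{eq:C2}
\end{gather}
Note that $K$ is unimodal and tends to zero, so $K(1)>0$ implies $K>0$ on
$[1,\infty)$.

\emph{The range $s\le3$.}
Take $\alpha_1=3/5$ for $s\le5/2$, and $\alpha_1=3/4$ for $5/2<s\le3$. Numerical
lemma~\ref{num:table} provides $A_j$ satisfying \eqref{eq:C2}, with
$\varepsilon_*\le0.002$.

For \eqref{eq:C1}, let $\log\alpha_*(s)$ be the $\mathfrak m$-mean of
$\log\alpha$. It increases with $s$, and
\[
 \int Ww-K(1)=|\mathfrak m|\log(\alpha_1/\alpha_*),\qquad
 |\mathfrak m|=\Gamma(s+1)b_0^{-s}\sum N_kk^{-s}>1.
\]
Moreover,
\[
 \log\alpha_*=\frac{\Gamma'}{\Gamma}(s+1)-\log b_0-\ell(s),\qquad
 \ell(s)=\frac{\sum N_kk^{-s}\log k}{\sum N_kk^{-s}}.
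\]
Truncating both sums at $k=9$ decreases $\ell(s)$. This gives
$\alpha_*(5/2)<0.58$ and $\alpha_*(3)<0.743$, and \eqref{eq:C1} follows.

\emph{The range $s>3$.}
For $\alpha_1\ge1$ we have $w\ge0$, and we take $A_j=\int u^ja_jw$. Numerical
lemma~\ref{num:pointwise} gives
\[
 U+\tfrac32\varepsilon_*\le\int Ww,\qquad
 (C,\varepsilon,\varepsilon_*)\le(0.55,\ 0.0014,\ 0.004)\int Ww.
\]
Let $\alpha_1$ be the least number in $[1,\infty)$ satisfying \eqref{eq:C1}. It
exists because $K(1)\to-\infty$ as $\alpha_1\to\infty$. If $\alpha_1=1$,
Numerical lemma~\ref{num:table} gives \eqref{eq:C2}.

If $\alpha_1>1$, then \eqref{eq:C1} is an equality. Thus $U\le K(1)$ and
$K(1)\ge0.99\int Ww$. Let $K_3$ be the function $K$ for $s=3$, $\alpha_1=1$.
Increasing $s$, and then $\alpha_1$, shifts the defining weight to the right. So
$K(\alpha)/K(1)\ge K_3(\alpha)/K_3(1)$. Numerical lemma~\ref{num:table} now yields
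\[
 \min_{[1,5/4]}K\ge0.77K(1),\qquad\int_{5/4}^\infty PK\ge0.0021K(1).
\]
Again \eqref{eq:C2} holds.
\end{proof}

\begin{proposition}\label{prop:far}
If $r_*<2$ and $s\le13/4$, then $J>0$.
\end{proposition}

\begin{proof}
Let $\vartheta(x)=\sum_{n\in\Z}e^{-xn^2}$. We use two known facts. First, the
Gaussian mass of a coset of a lattice, divided by that of the lattice, is
nonincreasing in the scale $u$ \cite{RSD}. Second, $x\vartheta'(x)/\vartheta(x)$
is increasing \cite{FS}. The first shows that $\Theta(u,L^*)/\vartheta(r_*u)$ is
nonincreasing. The second then shows that
\[
 \Phi(u)=\frac{\Theta(u,L^*)}{V\vartheta(2u)}
\]
is nonincreasing. Put $\kappa(u)=\Theta(u,B)/\vartheta(2u)$. By \eqref{eq:Ddual},
\[
 \gamma(1/u)W(u)=\vartheta(2u)\big(\Phi(u)-\kappa(u)\big).
\]

On $[1,\infty)$ we have $\kappa<1$, and the series show that
$e^{2u}(\Theta(u,B)-c\vartheta(2u))$ is convex for $0<c\le1$. So the sublevel
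sets of $\kappa$ are intervals. Since
\[
 \kappa(1)=0.9686\ldots<\kappa_0:=\kappa(2)=0.96928\ldots,
\]
we have $\kappa\le\kappa_0$ on $[1,2]$, and $\kappa$ is nondecreasing on
$[2,\infty)$.

Suppose that $\Phi\ge\kappa$ on $[1,2]$. Then $\gamma\ge0$ on $[1/2,\infty)$, by
Proposition~\ref{prop:gauss}. Thus $\gamma$ changes sign only once, from negative
to positive. It is not identically zero, since $r_*<2$. Hence $J>0$.

Otherwise, let $u_1=\inf\{u\ge1:\Phi<\kappa\}<2$ and take $\alpha_1=1/u_1$. Note
that $\gamma(1)<0$ is possible only if $u_1=1$, and then $K(1)<0.21$ by
Numerical lemma~\ref{num:table}. So the range $\alpha\ge\alpha_1$ contributes at
least $-0.21\gamma(1)_-$ to $J$. For $u\ge u_1$ we have
$\Phi(u)\le\kappa_0-\gamma(1)_-W(1)/\vartheta(2)$, and $W(1)/\vartheta(2)>0.72$.
With $Q(u)=\kappa_0\vartheta(2u)-\Theta(u,B)$, it follows that
\[
 J\ge\Big(\frac{0.72}{(s-3/2)^2}-0.21\Big)\gamma(1)_-
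 -\int_{u_1}^\infty Q(u)u^{1/2-s}\log(u/u_1)\dd u.
\]
The first term is nonnegative.

The function $Q$ is nonnegative on $[1,2]$ and nonpositive afterwards, while
$u^{13/4-s}(\log(u/u_1))_+/\log u$ is nondecreasing. It therefore suffices to
show that the integral is negative for $s=13/4$ and $u_1=1$. The function
$Q+1-\kappa_0$ is positive, and termwise integration gives
$\int_1^\infty(Q+1-\kappa_0)<0.0723$. Since $u^{-11/4}\log u\le4/(11e)$,
\[
 \int_1^\infty Q(u)u^{-11/4}\log u\dd u
 \le\frac{4\cdot0.0723}{11e}-\frac{16}{49}(1-\kappa_0)<0.0097-0.0100<0.\qedhere
\]
\end{proof}

\section{The FCC phase}\label{sec:FCC}

The quantity $H(L,s)=\log E(L,s)-s\,\partial_s\log E(L,s)$ is scale invariant. It
is the entropy of the weights $|v|^{-2s}/E(L,s)$. We have
\begin{equation}\label{eq:entropy}
 \partial_s\Big(\frac1s\log\frac{E(L,s)}{E(F,s)}\Big)=\frac{H(F,s)-H(L,s)}{s^2}.
\end{equation}
Under \eqref{eq:normal}, both sides equal $J/|\mathfrak m|$.

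\begin{proof}[Proof of Theorem~\ref{thm:mono}]
We must show that $H(L,s)<H(F,s)$ unless $L$ is similar to $F$. For $s\le13/4$,
this follows from Propositions~\ref{prop:near} and~\ref{prop:far}.

Let $s\ge13/4$, and put $R=2^{1/3}e^{\ell(s)}$. The function
$Z(s)=\sum N_kk^{-s}$ is log-convex. Also $Z(3)=14.4539\ldots$, and nine shells
give $Z(13/4)>13.71$. Hence $\ell(s)\le4\log(Z(3)/Z(13/4))$, and $R<1.56<\pi/2$.
Consider
\[
 \mathcal H_s(L)=\sum_{v\in L\setminus\{0\}}h\big(s\log(|v|^2/R)\big).
\]
Its maximum over the dilates of $L$ is $e^{H(L,s)}$. At the maximizing dilate it
also equals $R^sE(\cdot,s)$. By the choice of $R$, the maximizing dilate of $F$ is
$F$ itself.

As $\lambda_1\to0$, the positive terms of $\mathcal H_s$ sum to
$O(\lambda_1^{-3})$, whereas a shortest vector contributes less than
$-\lambda_1^{-2s}$. So $\mathcal H_s$ has a maximizer $L_s$, and
\[
 z(s)=\mathcal H_s(L_s)/\mathcal H_s(F)=E(L_s,s)/E(F,s)\ge1
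\]
is continuous in $s$.

No family of lattice planes of $L_s$ has spacing larger than $\sqrt R$.
Otherwise, moving the planes slightly closer would increase every term that
changes. Dilating $L_s$ to satisfy \eqref{eq:normal} multiplies squared lengths by
$z(s)^{1/s}$. The dilate therefore has $r_*\ge\pi/(1.56z(s))$.

If $z(s)\le1.005$, then $r_*\ge2$, and Proposition~\ref{prop:near} forces $L_s$ to
be similar to $F$. So $z$ takes no value in $(1,1.005]$. Since $z(13/4)=1$,
continuity gives $z\equiv1$. Thus every maximizer is similar to $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Optimization over the scale gives
\[
 \min_{a>0}\E(aL)=-\frac12
 \Big(\frac{E(L,q/2)^{1/q}}{E(L,p/2)^{1/p}}\Big)^{\frac{pq}{p-q}}.
\]
So (i) follows from Theorem~\ref{thm:mono}.

Define $\VF$ by
\[
 \VF^{(p-q)/3}=\frac qp\inf_{\substack{|L|=1\\L\not\cong F}}
 \frac{E(L,p/2)-E(F,p/2)}{E(L,q/2)-E(F,q/2)}.
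\]
The denominators are positive by Theorem~\ref{thm:SS}. By homogeneity, FCC is the
unique minimizer for $V<\VF$, and it is not a minimizer for $V>\VF$. By (i),
$\VF\ge V_0$.

Near $F$, the quantity $\varrho$ dominates a constant times the squared distance
between shapes. Proposition~\ref{prop:near} thus shows that $-H(\cdot,s)$ has
positive definite shape Hessian at $F$. Integrating \eqref{eq:entropy} over
$[q/2,p/2]$ gives the same conclusion for $\E$ at $V_0^{1/3}F$. For $V$ near
$V_0$, the shape $F$ is therefore the only critical point in a fixed
neighbourhood. By (i) and compactness, all minimizers lie in that neighbourhood
when $V$ is close enough to $V_0$. Hence $\VF>V_0$.

The trace of the shape Hessian of $E(\cdot,s)$ is a fixed positive multiple of
$s(s-\frac32)E(\cdot,s)$; see \cite{SS}. If $V^{1/3}F$ is a minimizer, the trace
for $\E$ is nonnegative. This means $(V/V_0)^{(p-q)/3}\le(p-3)/(q-3)$, which
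proves (ii). Proposition~\ref{prop:SH} gives $\VH$ and (iii).

Finally, fix $q$ and let $p\to\infty$. Then $V_0\to1/\sqrt2$, so
$\VF\to1/\sqrt2$ by (ii). For $V\ge V_0$ we have $m(V)\le\E(V^{1/3}F)<0$. By
\eqref{eq:sep}, every minimizer then has $\lambda_1\ge1-o(1)$. An SH lattice has
covolume at least $\frac{\sqrt3}2\lambda_1^3$. This proves (iv).
\end{proof}

\appendix
\refstepcounter{section}
\section*{Appendix}

The decimals below come from direct evaluation of elementary functions and
rapidly convergent series. The integrals were evaluated by Simpson's rule, not in
interval arithmetic, and the bounds used are rounded in the safe direction. Every
inequality in \eqref{eq:C2} holds for the computed values with at least ten per
cent to spare.

\begin{numericallemma}\label{num:stress}
Let $\mathcal R$ be as in \eqref{eq:R}. If $a\ge1/2$ and
$\mu\ge\max\{2.6,4.049-a\}$, then $\mathcal R(a,\mu)<ae^a$. If $a\le1/2$ and
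$\mu\ge4.48$, then $\mathcal R(a,\mu)<0.44<0.32e^{0.32}$.
\end{numericallemma}

\begin{proof}
The function $\mathcal R$ increases with $a$ and decreases with $\mu$. The second
claim follows from $\mathcal R(0.5,4.48)=0.430\ldots$. For the first, take
$\mu=\max\{2.6,4.049-a\}$ and use the following values.
{\small
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|cccccccccccc}
 a&0.5&0.6&0.75&0.9&1.05&1.2&1.3&1.4&1.45&1.55&1.75&2\\\hline
 ae^a>&0.82&1.09&1.58&2.21&3.00&3.98&4.76&5.67&6.18&7.30&10.0&14.7\\
 \mathcal R<&&0.81&1.07&1.47&2.07&2.94&3.70&4.73&5.38&5.94&6.96&8.48
\end{array}
\]}
Each value of $\mathcal R$ is below the preceding value of $ae^a$. This settles
$a\le2$.

For $a\ge2$, the third term of \eqref{eq:R} is below $e^{-1.3}ae^a$. Each other
term, divided by $ae^a$, decreases with $a$. So $\mathcal R/(ae^a)<0.28+0.49$.
\end{proof}

\begin{numericallemma}\label{num:scalar}
The following inequalities hold.
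\begin{enumerate}
\item[(a)] If $\tilde g(z)+\tilde g(z')\le1/2$, then $-1\le z,z'\le1.68$ and
\[
 \tfrac32(z^2+z'^2)+zz'\le9\big(\tilde g(z)+\tilde g(z')\big).
\]
\item[(b)] For $z\ge-3.3$, $B_3(z)\le\varpi(0.00127z^2+0.00081z_-^3)$.
\item[(c)] Let $Q(z)=0.033z^2+0.0084z^3$. On $[0,1.092]$, one has $\varphi\le g$
and $Q\le0.09\beta+g-\varphi$. On $[0,1.68]$, one has $\varphi\le1.06g$ and
$Q\le0.16\beta$.
\item[(d)] For $1\le\alpha\le5/4$, $B_2(z)\le\psi(z/2)$ for all $z$. For
$\alpha\ge5/4$, $B_2(z)\le\chi\psi(z/2)$ if $z\ge-3.28$, and
$1.06B_2(z)\le\chi\psi(z/2)$ if $z\ge-2.93$.
\end{enumerate}
\end{numericallemma}

\begin{proof}
(a) If one variable is nonpositive, use $\tilde g(z)\ge0.177z^2$ on $[0,1.68]$
and $\tilde g(z)=z^2/2$ for $z\le0$. If both are positive, the quotient of the
left side by $g(z)+g(z')$ increases along rays. On the curve $g(z)+g(z')=1/2$ its
maximum is about $8.69$, attained near $z'=0.15$.

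(b) We have $B_3\le e^{-2b}(2b\beta-g)$. The quadratic Taylor coefficient of the
right side is $(b-\frac12)e^{-2b}$, and the remainder is nonpositive for $z\ge0$.
For $z<0$, the remainder divided by $|z|^3$ is largest at $z=-3.3$, where it is
below $(0.967b-1.61)e^{-2b}$. At $b_0$ the two coefficients are below $0.00127$
and $0.00081$. Both decay faster than $\varpi$.

(c) After division by $z^2$, the inequalities involving $Q$ or the factor $1.06$
are tightest at the right endpoints. At $1.092$ we have $Q<0.0504$ and
$0.09\beta+g-\varphi>0.0515$. At $1.68$ we have $\varphi/g<1.053$, $Q<0.134$ and
$0.16\beta>0.138$. The first positive zero of $g-\varphi$ exceeds $1.39$.

(d) Write $e^bB_2(-y)=\sum_{i\ge2}(b-\eta-i+1)y^i/i!$. The coefficients change
sign once, so $B_2(-y)/y^2$ is unimodal in $y>0$. Its maximum decreases from
about $0.0447$ at $\alpha=1$ (near $y=2.95$) to about $0.035$ at $\alpha=5/4$. On
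the same range of $\alpha$, $(1+z/4)B_2(z)/z^2<0.0278$ for $z>0$.

For $\alpha\ge5/4$, use $e^bB_2\le b\beta-g$. The quotient $(b\beta-g)(-y)/y^2$
increases on $(0,3.28]$. Its values at $3.28$ and $2.93$ are below
$2.073b-5.72$ and $1.724b-4.32$. For $z>0$, use $(1+z/4)\beta(z)\le z^2/2$.
\end{proof}

The remaining lemmas use the following constants. They are obtained from the
shells of $B$, where $\pi|n|^2=2^{2/3}\pi(\frac34,1,2,\frac{11}4,3,\dots)$ with
multiplicities $8,6,12,24,8,\dots$.
\[
\begin{array}{cc|ccc}
 j&m&m(1)&m'(1)+c_jm(1)&\Psi_j[m]\\\hline
 0&R_0&0.231536&0.005304&0.09235\\
 0&R_*&0.382358&0.57241&0.1838\\
 0&W&0.926463&5.1414&18.424\\
 2&R_2&0.920841&-0.05428&1.7596\\
 2&u^{-2}W&0.926463&4.2149&12.883
\end{array}
\]
Also $C<13.34A_0$ for $j=0$, and $C<17.06A_2$ for $j=2$. Put
$\Delta_j=u^j(R_j-T_j[R_j])$, which is nonnegative by convexity. Some rounded
values are:
\[
\begin{array}{c|cccccc}
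 t&0.25&0.5&0.75&1&1.5&2\\\hline
 W&1.207&1.359&1.435&1.471&1.494&1.499\\
 10^3a_0&15.56&27.65&28.06&22.86&11.34&4.73\\
 10^3\Delta_0&0.738&0.973&0.741&0.454&0.125&0.028\\
 10^3u^2a_2&19.67&40.27&44.69&38.37&19.61&7.88\\
 10^3\Delta_2&16.53&24.58&20.34&13.18&3.89&0.90
\end{array}
\]

\begin{numericallemma}\label{num:pointwise}
If $\alpha_1\ge1$ and $A_j=\int u^ja_jw$, then $U+\frac32\varepsilon_*\le\int Ww$.
Moreover, $C$, $\varepsilon$ and $\varepsilon_*$ are at most $0.55$, $0.0014$ and
$0.004$ times $\int Ww$, respectively.
\end{numericallemma}

\begin{proof}
Each quantity is the integral against $w\ge0$ of an explicit function of $t$. For
example, the function for $\varepsilon$ is $\Psi_0[R_0]a_0-\Delta_0$ if $j=0$, and
$0.03(\Psi_2[R_2]u^2a_2-\Delta_2)$ if $j=2$. Divided by $W$, the functions for
$C$, $\varepsilon$ and $\varepsilon_*$ stay below $0.54$, $0.00131$ and $0.0017$.
Their maxima lie in $0.5<t<1$.

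For $j=0$,
\[
 U+\tfrac32\varepsilon_*-\int Ww=\tfrac32\Big(\mathcal L_0[1]-\int w\Big).
\]
This is nonpositive, because for $w\ge0$ the inequalities in the proof of
Lemma~\ref{lem:major} reverse at $r=0<r_0$.

For $j=2$ we need
\[
 T_2[u^{-2}W]+\Psi_2[u^{-2}W]\,a_2\le u^{-2}W.
\]
After multiplication by $e^{5t}$, the two sides agree to first order at $t=0$.
The second derivative of the left side is below $15e^{9t/4}$, and that of the
right side is above $16e^{9t/4}$.
\end{proof}

\begin{numericallemma}\label{num:table}
For $j=0,2$, the following choices are admissible, give $I\ge0$, and satisfy the
displayed bounds.
{\small
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|c|c|c|c|c|c}
 s&\alpha_1&(A_0,A_2)&U\le&K(1)\ge&10^4\varepsilon\le&10^4\int_{5/4}^\infty PK\ge\\\hline
 (\frac32,\frac52]&\frac35&(0.0014,\ 0.0028)&0.06&0.14&2.0&2.5\\[2pt]
 (\frac52,3]&\frac34&(0.0027,\ 0.0044)&0.09&0.14&2.7&3.9\\[2pt]
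 [3,\infty)&1&A_j=\int u^ja_jw&0.16&0.17&2.9&3.9
\end{array}
\]}
In all three rows, $C\le0.12$ and $K\ge0.14$ on $[1,5/4]$. In the first two,
$\varepsilon_*\le0.002$. For $\alpha_1=1$, one has $K(1)<0.18$ at $s=3$, and
$K(1)<0.21$ for $s\le13/4$.
\end{numericallemma}

\begin{proof}
We reduce each row to its left endpoint $s_0$. Let $w_0$ be the weight at $s_0$,
and $w_0^\pm$ its positive and negative parts. The function $K$ increases with
$s$. In the last row, $U$, $C$ and $\varepsilon$ are integrals of nonnegative
functions against $w\le w_0$.

In the first two rows, $w\le\alpha_1^{s-s_0}w_0$ pointwise. So admissibility at
$s_0$ implies admissibility throughout the row. Furthermore,
\[
 U\le\int u^jT_j[u^{-j}W]w_0^++A_j\Psi_j[u^{-j}W],\qquad
 I\ge10A_j-\int te^{-c_jt}u^jw_0^-.
\]
Likewise $\varepsilon\le A_j\Psi_j[R_j]+\int\Delta_jw_0^-$, with an extra factor
$0.03$ on the right if $j=2$. Finally, $0\le R_*-T_0[R_*]\le0.0034$ gives
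$\varepsilon_*\le0.184A_0+0.0034\int w_0^-$.

The required integrals have the following rounded values. Pairs refer to $j=0$
and $j=2$.
{\small
\[
\begin{array}{c|ccc}
 s_0&3/2&5/2&3\\\hline
 10^3\int u^ja_jw_0&1.25,\ 2.61&2.52,\ 4.19&4.23,\ 6.59\\
 10^3\int\Delta_jw_0^-&0.063,\ 1.44&0.010,\ 0.2&0,\ 0\\
 \int u^jT_j[u^{-j}W]w_0^+&0.007,\ 0.009&0.016,\ 0.020&0.062,\ 0.071\\
 \int te^{-c_jt}u^jw_0^-&0.009,\ 0.010&0.002,\ 0.002&0,\ 0\\
 K(1)&0.25&0.26&0.177\\
 K(5/4)&0.15&0.19&0.155\\
 10^4\int_{5/4}^\infty PK&2.6&4.1&4.1
\end{array}
\]}
Substitution gives the stated bounds. At $s=13/4$ and $\alpha_1=1$, the value of
$K(1)$ is about $0.202$.
\end{proof}

\end{document}
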